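\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\tp}{top}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\begin{document}

\title{The guts of knots beyond the nearly fibered case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ye found three models for the guts of a knot in the $3$-sphere whose Floer homology is two-dimensional in the top Alexander grading. We prove that this dimension is three exactly when the guts is one of eight explicit models, and that all eight occur. We also prove that in each dimension $n\geq4$ infinitely many guts occur. Hence a finite list of models exists if and only if $n\leq 3$.
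\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$, write
$$\tp(K)=\dim\HFK(S^3,K,g(K);\Q).$$
Ghiggini \cite{Ghi08} and Ni \cite{Ni07} showed that $\tp(K)=1$ characterizes fibered knots. Baldwin and Sivek \cite{BS22} called $K$ {\bf nearly fibered} when $\tp(K)=2$, and classified such knots in genus one. Li and Ye then described nearly fibered knots of every genus by a finite list of topological models. In this paper we determine all the values of $\tp(K)$ for which such a list exists, and we supply the missing list.

The models are sutured manifolds, extracted from the knot as follows.

\begin{defn}[Agol--Zhang \cite{AZ22}]
Cut the exterior of $K$ along a maximal family of disjoint, non-parallel, minimal-genus Seifert surfaces, and then along a maximal family of disjoint, non-parallel, non-trivial product annuli. The {\bf guts} of $K$ is the union of the resulting pieces that are not products.
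\end{defn}

By \cite[Theorem 1.1]{AZ22}, the guts depends only on $K$. Throughout, we compare sutured manifolds $(M,\ga)$ up to diffeomorphisms that may reverse the orientations of $M$ and $\ga$.

\begin{thm}[Li--Ye \cite{LY22a}]\label{thm:two}
We have $\tp(K)=2$ if and only if the guts of $K$ is a solid torus with four longitudinal sutures, a solid torus with two sutures of slope $2$, or the right-handed trefoil exterior with two sutures of slope $2$.
\end{thm}

Li and Ye give the proof in instanton theory and note that it works in Heegaard Floer theory too. It rests on the fact that the guts has torus boundary. Guts with torus boundary were studied further by Baker and Manjarrez-Guti\'errez \cite{BM23}. When $\tp(K)=3$ the boundary can have genus two, and three new models appear.

\begin{defn}\label{defn:H}
We define three sutured handlebodies of genus two, each with three sutures.
\begin{enumerate}
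\item[(H1)] Take curves $\alpha,\beta$ on a torus that meet in three points, with signs $+,+,-$, and cut the torus into three disks. Puncture each disk to obtain a sutured Heegaard diagram.
\item[(H2)] Do the same with signs $+,+,+$.
\item[(H3)] Let $T$ be a once-punctured torus, with disjoint proper arcs of slopes $0,1,\infty$. Draw these arcs on both ends of $T\times[0,1]$. Using parallel spirals in $\partial T\times[0,1]$, join each of the six upper endpoints to the lower endpoint four steps further along $\partial T$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:three}
Suppose $K\subset S^3$ is a knot with guts $(M,\ga)$. Then $\tp(K)=3$ if and only if $(M,\ga)$ is one of the following eight models:
\begin{itemize}
\item a solid torus with two sutures of slope $3$;
\item the right-handed trefoil exterior with two sutures of slope $\infty$, $1$, $3/2$, or $3$;
\item one of the handlebodies {\rm (H1)}, {\rm (H2)}, {\rm (H3)}.
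\end{itemize}
The eight models are distinct, and each is the guts of a knot in $S^3$.
\end{thm}

\begin{thm}\label{thm:infinite}
For every $n\geq4$, infinitely many distinct sutured handlebodies occur as the guts of knots $K\subset S^3$ with $\tp(K)=n$.
\end{thm}

The three theorems together answer the finiteness question.

\begin{cor}
The knots with $\tp(K)=n$ have finitely many guts if and only if $n\leq3$.
\end{cor}

The main step in Theorem \ref{thm:three} is to bound the size of the sutured Floer polytope when $\partial M$ has genus two. We do this by changing the sutures until the polytope collapses to a segment, which produces an annulus in $M$. The family of sutures and the two bypass triangles that we use are modeled on those of Etnyre--Vela-Vick--Zarev \cite{EVZ17} for knots and of Li--Ye \cite{LY22b} for tangles. In Theorem \ref{thm:infinite} we keep the dimension constant under twisting by making one term of an exact triangle vanish, as Hedden and Watson \cite{HW18} did for band sums.

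\section{Proofs and comments}

Sutured manifolds are balanced, and coefficients are in $\Q$ unless stated otherwise. If $M\subset S^3$ is connected and $H_2(M)=0$, then $\partial M$ is connected and $H=H_1(M)$ is free of rank $g(\partial M)=1-\chi(M)$. The group $SFH(M,\ga)$ is graded by $H$ up to translation. We write $\cP(M,\ga)\in\Z[H]$ for its graded dimension and $\tau(M,\ga)\in\Z[H]$ for its Euler characteristic. The symbol $\doteq$ means equality up to $\pm H$, and a bar denotes the involution $h\mapsto h^{-1}$. We write $H$ multiplicatively in the group ring and additively elsewhere. The {\bf width} in the direction $\phi\in H^1(M)$ is $\max\phi-\min\phi$ on the support of $\cP(M,\ga)$.

Put $d(M,\ga)=|H_1(M,R_-)|$, or $0$ if this group is infinite. If $d\neq0$, the inclusions $R_\pm\to M$ are rational homology equivalences. We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite{Juh06,Juh08,Juh10} If $M$ is irreducible, then $SFH(M,\ga)$ is non-zero exactly when $(M,\ga)$ is taut, and has dimension one exactly when it is a product. Decomposing along a product disk preserves $SFH$ and its relative grading. The complement $S^3(S)$ of a Seifert surface $S$ of $K$ satisfies $SFH(S^3(S))\cong\HFK(S^3,K,g(S))$.

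\item[(F2)] \cite[\S8]{Juh08}, \cite{Juh10} Decompose a taut $(M,\ga)$ with $H_2(M)=0$ along horizontal surfaces and incompressible product annuli. The pieces are taut and have $H_2=0$, and $\cP(M,\ga)$ is the product of the images in $\Z[H]$ of their graded dimensions. The number $d$ is multiplicative as well, by the usual exact sequences in homology.

\item[(F3)] \cite[Theorem 3]{Juh10} If $(M,\ga)$ is taut, reduced and horizontally prime, and $H_2(M)=0$, then the support of $\cP(M,\ga)$ affinely spans $H_1(M;\R)$. Here \emph{reduced} means that every incompressible product annulus is parallel to a suture. (The statement holds over $\Q$ because each vertex of Juh\'asz's polytope comes from a taut decomposition.)

\item[(F4)] \cite{FJR11} The element $\tau(M,\ga)$ is the torsion of $(M,R_-)$, and its coefficients sum to $\pm d$. Reversing $\ga$ replaces $\cP$ and $\tau$ by $\overline{\cP}$ and $\overline\tau$. Suppose $M$ is irreducible, $R_\pm$ are connected, and $\pi_1(R_-)$ is free on $g_1,g_2$. Then
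$$\tau(M,\ga)\doteq\omega(Dg_1,Dg_2).$$
Here $Dg$ is the row of abelianized Fox derivatives of $g$, so $D(gh)=Dg+g\,Dh$. The alternating form $\omega$ is the determinant obtained by adding two rows to the Fox matrix of a geometric presentation of $\pi_1(M)$.

\item[(F5)] \cite[Theorem 1.3]{Juh08}, \cite[\S\S4--5]{Juh10}, \cite[\S7]{FJR11} Let $M$ be irreducible with connected boundary. If an annulus $A$ is dual to $\phi$, the width in the direction $\phi$ is at most $\frac12|\partial A\cap\ga|$. If a disk meets $\ga$ in four points, then $SFH(M,\ga)$ lies in two adjacent levels of the dual class, and these are the graded groups $SFH$ of the decompositions along the two orientations of the disk.
\end{enumerate}

Three sutures on $\partial M$ form a {\bf bypass triple} if they agree outside a disk, and inside it are the three rotations of a pattern of three parallel arcs. The next lemma is Honda's bypass triangle (see \cite{EVZ17}). We include a proof because we need rational coefficients and the full grading.

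\begin{lem}\label{lem:bypass}
Suppose $M$ is irreducible, $H_2(M)=0$, and $\ga_1,\ga_2,\ga_3$ form a bypass triple. After translating the gradings, the groups $SFH(M,\ga_i)$ form an exact triangle of maps that preserve the $H$-grading, and their Euler characteristics satisfy $\pm\tau_1\pm\tau_2\pm\tau_3=0$.
\end{lem}

\begin{proof}
Take an arc in the disk that crosses the three strands of $\ga_3$. Push its interior into $M$, drill it out, and add a meridional suture $\mu$. Call the result $M'$, so that $H_1(M')=H\oplus\Z\mu$. The trace of the push is a disk $E\subset M'$ meeting the sutures four times, and the decompositions along $\pm E$ give $(M,\ga_1)$ and $(M,\ga_2)$.

In a Heegaard diagram of $M'$, cap off the boundary component $\mu$. This gives a diagram of $(M,\ga_3)$ with the same generators, admissible since $H_2(M)=0$. A holomorphic disk covering the cap $j\geq0$ times changes the $H_1(M')$-grading by $j\mu$. So in each $H$-grading the complex of $(M,\ga_3)$ is filtered, with associated graded complex that of $M'$. By (F5), the first page has only two columns, $SFH(M,\ga_1)$ and $SFH(M,\ga_2)$. The lemma follows.
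\end{proof}

The second lemma realizes all our models by knots.

\begin{lem}\label{lem:realize}
Let $(G,\ga)$ be an irreducible sutured manifold in $S^3$ with connected boundary, and let $n=\dim SFH(G,\ga)\geq2$. Suppose that
\begin{enumerate}
\item the support of $\cP(G,\ga)$ affinely spans $H_1(G;\R)$, and
\item whenever $\cP(G,\ga)$ is a product of two elements with non-negative coefficients, one factor is a single group element.
\end{enumerate}
Then $(G,\ga)$ is the guts of a knot $K\subset S^3$ with $\tp(K)=n$.
\end{lem}

\begin{proof}
By (F1), (F2) and (2), $G$ is taut and horizontally prime, and a maximal family of product annuli cuts it into one reduced non-product piece $G'$ and some products. By (1), the map $H_1(G';\Q)\to H_1(G;\Q)$ is onto, so $\chi(G')\leq\chi(G)$. Each product piece has $\chi\leq0$, so all of them are thickened annuli. Surjectivity also shows that every annulus of the family separates. Hence the product pieces are collars of sutures, and $G\cong G'$ is reduced.

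Give $W=\overline{S^3\setminus G}$ a contact structure, possibly overtwisted, with convex boundary and dividing set $\ga$. By \cite[Theorem 1.1]{HKM09}, there is a Legendrian graph $L\subset W$ with endpoints on $\ga$ such that $W\setminus N(L)$ decomposes along product disks into a ball with one suture, while $G\cup N(L)$ decomposes along product disks into $G$ and such balls. Thus $W\setminus N(L)$ is a product $S\times I$ with $S$ connected, and $S^3(S)=G\cup N(L)$.

Plumbing a Hopf band onto $S$ changes $S^3(S)$ by the inverse of a product disk decomposition. We may therefore assume that $K=\partial S$ is a knot. By (F1), $S$ has minimal genus, $\tp(K)=n$, and $\cP(S^3(S))$ satisfies (2). So $S^3(S)$ is horizontally prime. It is the union of the reduced manifold $G$ and a product along product annuli, so the guts of $K$ is $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
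We begin with necessity, and the first reduction follows \cite{BS22,LY22a}. Suppose $\tp(K)=3$. Since $3$ is prime, (F1) and (F2) show that the guts $(M,\ga)$ is connected, taut, reduced and horizontally prime, with $H_2(M)=0$ and $\dim SFH(M,\ga)=3$. By (F4), $d=d(M,\ga)$ is $1$ or $3$. Hence $R_\pm$ are connected and $b_1(R_\pm)=b_1(M)$. By (F3) we have $b_1(M)\leq2$. A taut sutured ball is a product, so there are two cases.

\case{1} $b_1(M)=1$.

Then $M$ is the exterior of a knot $J\subset S^3$, and $\ga$ consists of two curves of some slope $d/q$. After mirroring, assume $q\geq0$. If $J$ is trivial, then $\dim SFH(M,\ga)=d$ by the computation for solid tori in \cite{Juh10}. So $d=3$, which is the first model.

Suppose $J$ has genus $g\geq1$. Decomposing along the two orientations of a minimal-genus Seifert surface shows that
\begin{equation}\label{eq:width}
SFH(M,\ga)\text{ has width }2g-1+d,
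\end{equation}
and that both extremal summands are isomorphic to $\HFK(S^3,J,g)$. They must have dimension one, so $J$ is fibered. The torsion is symmetric, and therefore
$$\tau(M,\ga)\doteq\Delta_J(t)(1+\dots+t^{d-1})\doteq1\pm t^k+t^{2k},\qquad 2k=2g-1+d.$$
Let $Y=S^3_{d/q}(J)$, with dual knot $J^*$. There is a spectral sequence from $SFH(M,\ga)=\HFK(Y,J^*)$ to $\widehat{HF}(Y)$. Recall that if $q>0$ and $Y$ is an L-space, then $d/q\geq2g-1$ \cite{OS11}, and if moreover $g=1$, then $J$ is the right-handed trefoil \cite{Ghi08}.

If $d=3$, then $Y$ is an L-space, so $g\leq2$. The value $g=2$ is impossible, because $1+t+t^2$ does not divide $1\pm t^3+t^6$. So $J$ is the right-handed trefoil, and the slope is $3$ or $3/2$.

If $d=1$, then $J^*$ is a fibered knot in a homology sphere, with monodromy $h$, say. Suppose $\dim\widehat{HF}(Y)=3$. Then the spectral sequence collapses for both orientations of $Y$, so the contact classes of $h$ and $h^{-1}$ are non-zero and both contact structures are tight \cite{OS05}. By \cite{HKM07}, both $h$ and $h^{-1}$ are right-veering (compare \cite{BV18}). So $h$ is the identity, contradicting $b_1(Y)=0$. Hence $Y$ is an L-space. If $q>0$, we obtain slope $1$ on the right-handed trefoil. If $q=0$, we use that $\HFK(S^3,J,g-1)\neq0$ for fibered $J$ \cite{BV18,Ni22}. This forces $g=1$, and we obtain slope $\infty$ on the trefoil.

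\case{2} $b_1(M)=2$.

By (F3), the three generators lie in non-collinear gradings. So $\tau=\tau(M,\ga)$ has three terms, with coefficients $\pm1$, at the vertices of a triangle $\Delta$. The surfaces $R_\pm$ are both once-punctured tori or both pairs of pants.

\case{2.1} $R_\pm$ are once-punctured tori.

Attach a $2$-handle along the null-homologous curve $\ga$. This changes neither $H$ nor the torsions of $(M,R_\pm)$, and it closes $R_\pm$ up to tori. Over the field $\Q(H)$ these tori are acyclic with trivial torsion. So the two relative torsions agree, and $\tau\doteq\overline\tau$ by (F4). A triangle is not centrally symmetric, so this case does not occur.

\case{2.2} $R_\pm$ are pairs of pants.

Call the sutures $a,b,c$, and use the same letters for their classes in $H$. They sum to zero, and any two of them generate the same subgroup of index $d$.

Choose a simple closed curve $z\subset\partial M$ that crosses each of $a$ and $b$ once and misses $c$. Base all loops at $a\cap z$, and orient $z$ so that it enters $R_-$ first. Joining $b$ to the base point along the two halves of $z$ gives loops $b_-$ and $b_+=z^{-1}b_-z$, with $\pi_1(R_\pm)=\langle a,b_\pm\rangle$. Let $z_n=b_-^nz$ be the curve obtained by twisting $z$ about $b$ a total of $n$ times. Put
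$$\Ga_n=\partial N(a\cup z_n),$$
oriented so that $R_-(\Ga_n)=N(a\cup z_n)$. This separating curve meets $b$ twice, and $c\subset R_+(\Ga_n)$. By (F4), the torsions of $\ga$, $-\ga$ and $\Ga_n$ are represented by
$$\tau=\omega(Da,Db_-),\qquad \tau'=z\,\omega(Da,Db_+)\doteq\overline\tau,\qquad P_n=\omega(Da,Dz_n).$$
Differentiating $z_{n+1}=b_-z_n=z_nb_+$ gives
\begin{equation}\label{eq:fox}
P_{n+1}=bP_n+\tau=P_n+b^n\tau',\qquad\text{and so}\qquad(1-b)P_n=\tau-b^n\tau'.
\end{equation}
All of this holds for any labeling of the sutures.

\begin{claim}\label{cl:shape}
After relabeling the sutures, one of the following holds for some integer $k\geq1$.
\begin{itemize}
\item $d=1$, the classes $a,c$ form a basis of $H$, and the support of $\tau$ is a translate of $\pm\{ka,0,kc\}$.
\item $d=3$, the classes $b,\frac13(a-b)$ form a basis of $H$, $3\nmid k$, and the support of $\tau$ is a translate of $\pm\frac k3\{a,b,c\}$.
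\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:shape}]
Project $H$ onto $\Z$ along a suture. By \eqref{eq:fox}, the image of $\tau$ is symmetric up to a unit. So either its three terms remain distinct and equally spaced, with equal outer signs, or two of them cancel. Thus each suture is parallel to the median bisecting an edge of $\Delta$ whose ends have equal signs, or to an edge whose ends have opposite signs. There are three such directions. The sutures are pairwise independent, so they occupy all three.

If $d=1$, one vertex differs in sign from the others, and the three directions are the two edges and the median at this vertex. Let $b$ be parallel to the median. Since $a,c$ form a basis and $a+c=-b$, the two edges are $\ell a$ and $\ell c$ for one integer $\ell$. Put $k=|\ell|$.

If $d=3$, the directions are the three medians. Since $a+b+c=0$, the vertices lie at $\frac\ell3a,\frac\ell3b,\frac\ell3c$ relative to the centroid, for some $\ell\in\Q$. The image of $\tau$ in $\Z[H/\langle a,b\rangle]$ is the determinant of a square Fox matrix for $\pi_1(M)/\langle\!\langle a,b\rangle\!\rangle$. By the fundamental formula of Fox calculus, it is annihilated by $h-1$ for all $h\in H$. Hence the three vertices are distinct modulo $\langle a,b\rangle$. The edge $\frac\ell3(a-b)$ therefore generates $H/\langle a,b\rangle\cong\Z/3$, so $\ell$ is an integer prime to $3$ and $H$ has the stated basis. Again put $k=|\ell|$.
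\end{proof}

Let $\phi\in H^1(M)$ be primitive with $\phi(b)=0$. In both cases $b$ is primitive and $|\phi(a)|=|\phi(c)|=d$. We can also name the vertices $h_{-1},h_0,h_1$ so that
\begin{equation}\label{eq:levels}
\phi(h_i)=\phi(h_0)+ik,\qquad h_1+h_{-1}-2h_0=\pm kb.
\end{equation}

\begin{claim}\label{cl:segment}
For some $n$, the suture $\Ga=\Ga_n$ satisfies
$$\cP(M,\Ga)\doteq\tau(M,\Ga)\doteq1+b+\dots+b^{k-1}.$$
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:segment}]
In an annular neighborhood of $b$, the suture $\Ga_n$ consists of two spanning arcs $s_1,s_2$. Take a slightly spiraling arc that runs once around this annulus and crosses $s_1,s_2,s_1$. Rotating the three strands near it one way gives $\Ga_{n+1}$, for the appropriate direction of spiraling. Rotating the other way gives $b$ and two boundary-parallel arcs, which close up outside the annulus to copies of $a$ and $c$. An arc crossing $s_2,s_1,s_2$ has the same effect, except that $a\cup b\cup c$ receives the opposite orientation. So $(\Ga_n,\Ga_{n+1},\ga)$ and $(\Ga_n,\Ga_{n+1},-\ga)$ are bypass triples.

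The grading shifts in Lemma \ref{lem:bypass} can be read off from \eqref{eq:fox}. Indeed, the first triangle gives $P_{n+1}=xP_n+y\tau$ with $x,y\in\pm H$. If $(x,y)\neq(b,1)$, then $x\neq b$, and \eqref{eq:fox} shows that $\tau$ divides $(x-b)\tau'$. The Newton polygon of a non-zero multiple of $\tau$ has edges with all three outer normals of $\Delta$. That of $(x-b)\tau'$ is the sum of $-\Delta$ and a segment or a point, so it has at most one of them. Hence $(x,y)=(b,1)$. The second triangle is treated in the same way.

Let $v_n=\cP(M,\Ga_n)$, normalized so that the Euler characteristic is $\pm P_n\neq0$. The groups $SFH(M,\pm\ga)$ have dimension at most one in each grading. By exactness, $v_{n+1}-bv_n$ has coefficients $\pm1$ on the support of $\tau$ and vanishes elsewhere. The same holds for $v_{n+1}-v_n$ and the support of $b^n\tau'$.

By \eqref{eq:fox}, the support of $\tau'$ consists of elements $b^{-n_i}h_i$ with $n_i\in\Z$. Subtracting, we obtain
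$$(1-b)v_n=\sum_{i=-1}^1\pm h_i(1-b^{n-n_i}).$$
The sign inside each bracket is forced by reducing modulo $1-b$, since the $h_i$ lie in distinct cosets of $\langle b\rangle$. By \eqref{eq:fox}, $(1-b)P_n$ has the same form.

Since $\tau'\doteq\overline\tau$, there is $m\in H$ with $h_i-n_ib=m-h_{-i}$ for all $i$. Thus $n_1=n_{-1}$, and $n_1-n_0=\pm k$ by \eqref{eq:levels}. Take $n=n_1$.
\end{proof}

\begin{claim}\label{cl:bound}
We have $k\leq d$. Hence $(d,k)$ is $(1,1)$, $(3,1)$, or $(3,2)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:bound}]
The manifold $(M,\Ga)$ is taut and $d(M,\Ga)=k\neq0$. Cut it along horizontal surfaces into horizontally prime pieces $M_i$. Each is a rational homology product between once-punctured tori, so $H_1(M_i;\Q)\cong H_1(M;\Q)$. On each of these tori there is a unique non-separating curve, up to isotopy, on which $\phi$ vanishes. We show that in each $M_i$ the two such curves bound a product annulus.

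This is clear if $M_i$ is a product. Otherwise, by (F2) and Claim \ref{cl:segment}, the support of $\cP(M_i)$ spans a line parallel to $b$. By (F3), $M_i$ contains an incompressible product annulus $A_i$ that is not parallel to the suture. The two curves of $\partial A_i$ are homologous, so both are boundary-parallel or both are non-separating.

In the first case $A_i$ cuts off a piece $Q$ whose surfaces $R_\pm$ are annuli. Since $d(Q)\neq0$, the group $H_1(Q;\Q)$ is generated by the suture, which is null-homologous in $M$. So $Q$ contributes the constant factor $\dim SFH(Q)$ to $\cP(M,\Ga)$. This constant must be $1$, so $Q$ is a product, contrary to the choice of $A_i$. Hence $A_i$ is non-separating. By (F5), $M_i$ has width zero in the direction dual to $A_i$. This direction is then proportional to $\phi$, so $\phi$ vanishes on $\partial A_i$.

The annuli glue to a product annulus $A$ in $(M,\Ga)$. Its dual class is primitive and vanishes on its core, so it is $\pm\phi$. In the once-punctured torus $R_-(\Ga)$, the old suture $\ga$ consists of $a$ and an essential arc of $b$ disjoint from $a$. Since $|\phi(a)|=d$, we can isotope $\partial A$ to meet each of these in $d$ points. The same holds in $R_+(\Ga)$, with $c$ in place of $a$. So $|\partial A\cap\ga|=4d$. Now (F5), applied to $(M,\ga)$, and \eqref{eq:levels} give $2k\leq2d$.
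\end{proof}

\begin{claim}\label{cl:unique}
The pair $(d,k)$ determines $(M,\ga)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:unique}]
We first show that it determines $(M,\Ga)$ together with the oriented curves $a\subset R_-(\Ga)$ and $c\subset R_+(\Ga)$. These curves are determined by their homology classes. If $k=1$, then $(M,\Ga)$ is the product $T\times I$. Every automorphism of $H_1(T)$ is induced by a diffeomorphism, so the assertion follows from Claim \ref{cl:shape}.

Suppose $k=2$. By (F2) and (F3), $(M,\Ga)$ is the union along product annuli of a product and a piece $G$ with torus boundary and $d(G)=2$. The two generators of $SFH(G)$ differ by a class that maps to the primitive class $b$. So $SFH(G)$ has width one, and \eqref{eq:width} shows that $G$ is a solid torus. Its core represents $b$, and its two sutures have slope $2$. The annulus $R_-(G)$ is then non-separating in $R_-(\Ga)$, so the product piece is a thickened pair of pants. This determines $(M,\Ga)$.

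Let $s$ be a curve in $R_-(\Ga)$ crossing $R_-(G)$ once. Then $b,s$ form a basis of $H$. A curve on $\partial G$ crossing each suture once represents an odd multiple of $b$, so
$$H_1(R_-(\Ga))=\langle2b,s\rangle,\qquad H_1(R_+(\Ga))=\langle2b,s+b\rangle.$$
View $G$ as the mapping torus of the half-turn of a square whose sides lie alternately in $R_+$ and $R_-$. Reflecting the square in a line parallel to a side, and reversing the circle direction, give symmetries of $G$ that extend to $M$. Together with twists along a product annulus, they realize all the maps $b\mapsto\pm b$, $s\mapsto\pm s+2jb$. Since $|\phi(a)|=3$, we may assume that $a=3s+2ib$ with $0\leq i\leq2$. Then $c=-3(s+b)+(1-i)2b$. Each of $a,c$ is primitive in its own punctured torus, so $i=2$. This proves the assertion.

It remains to locate the curve $b$. It lies in the four-holed sphere $\partial M\setminus N(a\cup c)$, meets $\Ga$ twice, and is homologous to $-a-c$. This determines it up to Dehn twists about $\Ga$. Twisting $t$ times replaces generators $a,c$ of $\pi_1(R_-(\ga))$, based on $\Ga$, by $a,\Ga^tc\Ga^{-t}$. The loop $\Ga$ is conjugate to the commutator of $a$ with a second generator of $\pi_1(R_-(\Ga))$. By (F4), the resulting torsion $\tau_t$ satisfies
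$$\tau_t-\tau_0=t(1-c)\,\omega(Da,D\Ga)\doteq t(1-a)(1-c)\,\tau(M,\Ga).$$

Suppose $t\neq0$ and both $\tau_0$ and $\tau_t$ are as in Claim \ref{cl:shape}. The absolute values of the coefficients on the left sum to at most $6$. For $k=2$, those on the right sum to $8|t|$, a contradiction. For $k=1$ we must have $|t|=1$. The two triangles then share exactly one vertex, and their other four vertices form a parallelogram with sides $a$ and $c$. Both triangles are translates of $\pm\Delta$, so these four points are vertices of the affinely regular hexagon $\Delta-\Delta$ centered at the shared vertex. Such a parallelogram has one side parallel to an edge of $\Delta$ and one parallel to a median. But $a$ and $c$ are both parallel to edges if $d=1$, and both parallel to medians if $d=3$. This contradiction proves the claim.
\end{proof}

Thus Case 2 yields at most three sutured manifolds. We now check that each of the eight models has three-dimensional $SFH$, over $\Q$ and over $\Z/2$, with support spanning $H_1(M;\R)$.

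For the solid torus, see \cite{Juh10}. For the four trefoil models, $\tau$ is $1-t+t^2$ or $1+t^2+t^4$, so it suffices to know that the dimension over $\Z/2$ is three. Slope $\infty$ gives the knot Floer homology of the trefoil. For slope $1$, see \cite[\S4]{Ras07}. The slopes $3/2$ and $3$ lie in the interior of the interval $[1,\infty]$ of L-space slopes, so by \cite{RR17} the dual knots have knot Floer homology of dimension $|H_1(Y)|=3$.

For (H1) and (H2), the Heegaard surface retracts onto $\alpha\cup\beta$. Arcs dual to an edge of $\alpha$ and to an edge of $\beta$ give disks that cancel the two $2$-handles, so $M$ is a handlebody. The differences between the three generators generate $H=H_1(\alpha\cup\beta)/\langle\alpha,\beta\rangle\cong\Z^2$. Hence there are no differentials, and the support is a triangle with primitive edges. We have $d=1$ for (H1) and $d=3$ for (H2).

For (H3), the three arcs cut $T$ into two hexagons. The surface $R_-$ consists of a hexagon on each end of $T\times I$ and three spiral strips. Let $X,Y,Z$ be the vertical disks over the arcs, cooriented away from that hexagon. The curve $\partial T$ crosses them according to the word $XY^{-1}ZX^{-1}YZ^{-1}$, so the cores of the strips read
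$$XY^{-1}ZX^{-1},\qquad ZX^{-1}YZ^{-1},\qquad YZ^{-1}XY^{-1}.$$
Use only the disks $X$ and $V=Y^{-1}$, and put the base point in the middle of the second strip. Then $R_-$ has an embedded spine consisting of the two loops
$$g_1=X^2VX^{-1}V,\qquad g_2=XV^{-1}XV^2.$$
We can build $M$ from a collar of $R_-$ by attaching two $1$-handles dual to the disks, and two $2$-handles that trace $g_1,g_2$ from $R_-$ into the core of the handlebody. In the resulting Heegaard diagram, the intersection points are the letters of $g_1$ and $g_2$. So the generators, with their signs and gradings, are the thirteen terms of the expanded Fox determinant. Up to a unit, this is
$$(1+x-xv)(-1+x+xv)-(x+v)^2=-1-v^2-x^2v^2.$$
Each of the gradings $1,v^2,x^2v^2$ contains one generator, and the other generators lie in the gradings $x,xv,x^2,x^2v$.

The order-three rotation of $T$ that permutes the arcs preserves the sutured manifold. It therefore preserves $\cP$ and cyclically permutes the three terms of $\tau$. If $x^iv^j$ is given the coordinates $(j-i,\,i,\,2-j)$, the rotation permutes the coordinates cyclically. The four extra gradings have coordinates
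$$(-1,1,2),\qquad(0,1,1),\qquad(-2,2,2),\qquad(-1,2,1),$$
and the rotation moves each of them to a grading with no generators. Hence $\cP\doteq1+v^2+x^2v^2$ over any field.

By Lemma \ref{lem:realize}, each model is the guts of a knot with $\tp(K)=3$. In particular (H1), (H2) and (H3) belong to Case 2.2. Since $k$ is the divisibility of the edges of $\Delta$, they have $(d,k)=(1,1)$, $(3,1)$ and $(3,2)$, respectively. This completes the proof of necessity. Sufficiency follows from the computations above, (F1) and (F2). Finally, the three handlebodies are distinguished by $(d,k)$, and the trefoil models by their slopes, which every diffeomorphism of the trefoil exterior preserves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Write $n=lm-2e$ as follows. If $n$ is even, take $l=2$, $m=n/2$ and $e=0$. If $n$ is odd, take $l=3$, $m\geq3$ odd, and $e\in\{0,1,2\}$. Consider four oriented arcs that pass through the following crossings in the order listed:
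\begin{align*}
A_1&:\ v_1,\,p,\,v_0,\,q,\,v_2,\dots,v_{m-1}, & B_1&:\ u_2,\,p,\,u_0,\,q,\,u_1,\\
A_2&:\ u_0,\,\delta_1,\,u_1,\,\delta_2,\,u_2, & B_2&:\ v_0,\,\delta_2,\,v_1,\,\delta_1,\,v_2,\dots,v_{m-1}.
\end{align*}
We omit $u_2$ if $l=2$, omit $v_2$ if $m=2$, and omit $\delta_i$ if $i>e$. Let the sign of $A_i\cdot B_j$ be negative at $q,u_0,v_0,\delta_1$ and positive elsewhere. The signs determine an oriented regular neighborhood of the union of the arcs, in which the arcs are properly embedded.

One boundary component $z$ of this neighborhood runs along $A_1$ and $B_1$ between $p$ and $q$, and contains the initial points of $A_2$ and $B_2$. There are also $2e$ quadrilateral boundary components, with corners
\begin{align*}
(p,u_0,\delta_1,v_1),\quad(q,u_1,\delta_1,v_2)&\qquad\text{if }e\geq1,\\
(q,u_1,\delta_2,v_0),\quad(p,u_2,\delta_2,v_1)&\qquad\text{if }e=2.
\end{align*}
Indeed, the signs make the first two circuits turn left at every corner and the last two turn right. Cap off the quadrilaterals with disks, and call the resulting surface $F$.

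For $r\geq0$, apply $r$ Dehn twists about a push-off of $z$ to $B_2$. This creates crossings $w_1,\dots,w_r$ with $A_2$, all of the same sign. We choose the direction of twisting so that $p,u_0,w_1,v_0$ are the corners of a rectangle. Now close up each of the four arcs over its own $1$-handle attached to $F$. We obtain a sutured diagram $(\Sigma;\alpha_1,\alpha_2;\beta_1,\beta_2^r)$, which defines $(M_r,\ga_r)$. The four $2$-handles cancel the four $1$-handles, so $M_r\cong F\times I$ is a handlebody and $H=H_1(F)$.

To compute gradings, collapse each of the four untwisted arcs to a vertex and regard the crossings as edges from the $A_i$ to the $B_j$. The edges $p,u_0,v_0$ form a spanning tree. So each crossing defines a class in $H$, with $p=u_0=v_0=0$, and the grading of a generator is the sum of its two classes. These classes generate $H$, subject to one relation for each quadrilateral:
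$$\delta_1=v_1,\qquad q+\delta_1=u_1+v_2,\qquad q+\delta_2=u_1,\qquad\delta_2=u_2+v_1.$$
The relations that are present eliminate $\delta_1,v_2,\delta_2,u_2$ in turn. The remaining non-tree crossings, which include $q,u_1,v_1$, form a basis of $H$. The new crossings have classes $w_i=(i-1)q$.

\begin{claim}\label{cl:upper}
We have $\dim SFH(M_r,\ga_r;\Z/2)\leq n$ for every $r\geq0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:upper}]
For $r=0$ there are $lm+2e$ generators, namely $\{u_i,v_j\}$, $\{p,\delta_i\}$ and $\{q,\delta_i\}$. Each quadrilateral connects two of them, in the gradings $v_1$, $q+v_1$, $u_1$ and $u_1-q$, respectively. No other generator shares the grading of such a pair. Since there are no periodic domains, the quadrilateral is the only domain connecting the pair, and the pair cancels. So the dimension is at most $lm-2e=n$.

The curves $\beta_2^r$, $\beta_2^{r+1}$ and $z$ form a surgery triad, so there is an exact triangle \cite{GW10} relating $SFH(M_r,\ga_r)$, $SFH(M_{r+1},\ga_{r+1})$, and the homology of $(\Sigma;\alpha_1,\alpha_2;\beta_1,z)$. The last diagram is admissible, because its four curves are independent in $H_1(\Sigma)$. After sliding $\beta_1$ over $z$, we can remove $p$ and $q$ by an isotopy. Then $\alpha_1$ meets neither $\beta_1$ nor $z$, so the third group vanishes. Hence the dimension is independent of $r$.
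\end{proof}

Now let $r\geq1$. In the Euler characteristic, $\{u_0,v_0\}$ cancels $\{p,w_1\}$, and $\{q,w_i\}$ cancels $\{p,w_{i+1}\}$ for $i<r$. Of these generators only $\{q,w_r\}$ remains, in grading $rq$. Besides it, there remain the $n-1$ generators $\{u_i,v_j\}\neq\{u_0,v_0\}$ that are not paired by a quadrilateral. Their gradings form a set $\Lambda$ independent of $r$, and the relations show that they are distinct from each other and from $rq$. So $\tau(M_r,\ga_r)$ has $n$ terms. By Claim \ref{cl:upper}, $SFH(M_r,\ga_r)$ has dimension $n$, with one generator at each point of $\Lambda\cup\{rq\}$.

We verify the hypotheses of Lemma \ref{lem:realize}. Put $(x,y)=(u_1,v_1)$ if $e=0$, and $(x,y)=(u_2,v_2)$ otherwise. Then $\Lambda$ contains $x$, $y$ and $x+y$, so the affine span of the support is a linear subspace, and it contains $q$. If $e=0$, it contains all $u_i$ and $v_j$. If $e\geq1$, it contains $u_2$, the $v_j$ with $j\geq2$, and both $u_1+v_1$ and $v_2-q=v_1-u_1$. This proves (1).

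If (2) failed, every point of the support would have the form $h_1+h_2-h_3$ for three other points of the support. For large $r$ this is false for $rq$, because $\Lambda$ is fixed. So for all large $r$, $(M_r,\ga_r)$ is the guts of a knot with $\tp(K)=n$.

Finally, $rq=rq-x-y+(x+y)$ has the form $h_1-h_2-h_3+h_4$ with all $h_i$ in the support, and has divisibility $r$ in $H$. A given sutured manifold has only finitely many classes of this form. Hence the $(M_r,\ga_r)$ fall into infinitely many diffeomorphism types.
\end{proof}

\begin{rem}\label{rem}
We record some consequences and limitations.
\begin{enumerate}
\item If $\tp(K)=3$, then the coefficient of $t^{g(K)}$ in $\Delta_K(t)$ is $\pm d$. So it is $\pm1$ for (H1) and for the trefoil slopes $\infty$ and $1$, and $\pm3$ for the other five models.
\item The guts is $\pi_1$-injective in the knot exterior. So a hyperbolic knot with $\tp(K)=3$ has the solid torus model or one of (H1)--(H3) as its guts. If its Alexander polynomial is monic, the guts must be (H1).
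\item The top summand has dimension three over $\Q$ if and only if it does over $\Z/2$. One direction follows from our computation of the models. Conversely, dimension three over $\Z/2$ gives $\tp(K)\in\{1,3\}$, and $K$ is not fibered.
\item Our proofs are in Heegaard Floer theory. The top summand of $KHI(S^3,K)$ is the sutured instanton homology of a minimal-genus Seifert surface complement \cite{KM10}. So the isomorphism between the two sutured theories announced in \cite{Iso26}, which we have not used, would carry Theorems \ref{thm:three} and \ref{thm:infinite} over to instanton theory.
\end{enumerate}
\end{rem}

\begin{exmp}
The knot $7_2$ bounds the plumbing of a Hopf band and an unknotted annulus with three full twists, so its guts is the solid torus model. In the same way, the $1$- and $3$-twisted Whitehead doubles of the right-handed trefoil realize the trefoil slopes $1$ and $3$. The pretzel knot $P(-3,5,5)$ has genus one, a monic Alexander polynomial, and $\tp=3$ \cite{OS04}. The complement of its pretzel surface is a handlebody, which rules out the trefoil models. By Remark \ref{rem}(1), its guts is (H1).
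\end{exmp}

\end{document}
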